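# Normal ordering and a short proof of the Cautis–Licata theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cautis and Licata attached a Heisenberg category to each finite subgroup of $SL_2$. They proved that its Grothendieck ring is a quantum Heisenberg algebra, and that it acts on derived categories of Hilbert schemes. We give a short proof of both theorems. The main step shows that all morphisms between normally ordered objects are generated by dots, crossings of parallel strands, one cup and one cap. It requires no basis theorem and no evaluation of curls or bubbles beyond the defining relations.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of characteristic zero, let $V=\Bbbk^2$, and let $\Gamma\subset SL(V)$ be finite. Let $V_i$ be the irreducible representations of $\Gamma$, and let $a_{ij}$ be the multiplicity of $V_j$ in $V\otimes V_i$. Define $c_{ij}^r\in\mathbb N[t^{\pm1}]$ by
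$$\sum_{r\ge0}c_{ij}^rz^r=\frac{(1+z)^{a_{ij}}}{\big((1-tz)(1-t^{-1}z)\big)^{\delta_{ij}}}.$$

The Heisenberg algebra $\mathfrak h$ is the $\mathbb Z[t^{\pm1}]$-algebra with generators $p_i^{(n)},q_i^{(n)}$ for $n\geq1$ and the following relations. The $p$'s commute, the $q$'s commute, and, with $p_i^{(0)}=q_i^{(0)}=1$,
$$q_i^{(n)}p_j^{(m)}=\sum_{r=0}^{\min(m,n)}c_{ij}^r\,p_j^{(m-r)}q_i^{(n-r)}.\tag{1}$$
These are the relations of [CL, §2.2], and of its appendix when $|\Gamma|=2$.

Let $\mathcal H$ be the Cautis–Licata category, recalled in §2. It is generated by two objects $P$ and $Q$. The two main theorems of [CL] are as follows.

**Theorem A.** *There is an isomorphism $\mathfrak h\to K_0(\mathcal H)$ sending $p_i^{(n)}$ to $[P_i^{(n)}]$ and $q_i^{(n)}$ to $[Q_i^{(n)}]$.*

Put $A=\operatorname{Sym}(V^\vee)\rtimes\Gamma$ and $A_n=A^{\otimes n}\rtimes S_n$. Let $E=\Bbbk\Gamma$ be the left $A$-module on which $V^\vee$ acts by zero, and let $E^*$ be the dual right module. On complexes of graded modules, let $\langle1\rangle=[1]\{-1\}$. Thus a morphism $M\to M'\langle1\rangle$ has cohomological degree $1$ and internal degree $-1$.

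**Theorem B.** *The functors*
$$\mathsf PM=A_{n+1}\otimes_{A_n\otimes A}(M\otimes E),\qquad \mathsf QM=(E^*\otimes^{L}_AM)\langle-1\rangle$$
*extend to an action of $\mathcal H$ on $\bigoplus_nD^b(A_n\text{-gmod})$. The relations already hold in the derived categories of graded bimodules. One may use finite-dimensional or finitely generated modules, and one may forget the grading.*

For $\Bbbk=\mathbb C$, the derived McKay correspondence [KV, BKR, H] identifies the bounded derived category of finitely generated $A_n$-modules with $D^b\mathrm{Coh}(\mathrm{Hilb}^n(\widehat{\mathbb C^2/\Gamma}))$. As in [CL, §8], this turns Theorem B into the statement about Hilbert schemes. The correspondence is not used in our proofs.

### Previous proofs

The proof of Theorem A in [CL], which builds on Khovanov [Kh], passes through an auxiliary category and constructs explicit inverse isomorphisms lifting (1). Rosso and Savage [RS] remove the auxiliary category and treat general Frobenius superalgebras. They study morphism spaces through generalized degenerate affine Hecke algebras, and again lift (1) diagrammatically. Savage [S] extends this to other central charges.

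The most concise deduction of Theorem A that I know is due to Brundan, Savage and Webster [BSW2, Theorem 10.5], following [BSW1]. It rests on their basis theorem. That theorem needs a straightening algorithm for diagrams with curls and bubbles, a categorical comultiplication, and generalized cyclotomic quotients.

Theorem B is proved in [CL, §§4–5] by computing each relation on explicit resolutions. Krug [Kr] gives a short proof of (1) for the functors, but does not construct the action of the 2-morphisms. Gyenge, Koppensteiner and Logvinenko [GKL] construct a full action for general dg categories, using enriched bicategories and homotopy Serre functors.

### What is new

The theorems are known, and the contribution is the proof.

1. Proposition 1 replaces both the straightening algorithm and the basis theorem. It finds *generators* of nonnegative weight for the morphisms between normally ordered objects. Its proof uses a few isotopies and the fact that two occurrences of $QP$ in a word cannot overlap. Affine Hecke relations, bubble slides and cyclotomic quotients do not appear.
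2. In §4, both adjunctions are instances of ordinary module duality. Each remaining relation is read off from a direct sum decomposition, so no chain homotopy has to be constructed.

Several ideas are borrowed. The use of the Mackey decomposition is Khovanov's, and Brundan [Br] emphasized its invertibility as the essential relation. Obtaining the categorical relations after computing $K_0$, by way of a faithful module, follows [BSW1]. Formula (11) is Krug's, and we reprove it. The finite-set notation is that of Joyal's species [J].

Apart from standard algebra and the Koszul resolution, we use one classical result.

**Fact** [M, Chapter I, Appendix B]. *Let $G_n=\Gamma^n\rtimes S_n$. Under induction, $\mathcal R=\bigoplus_nK_0(\Bbbk G_n)$ is the polynomial ring over $\mathbb Z$ on the classes $[V_i^{\otimes n}]$, $n\ge1$.*

## 2. The category

Let $B=\Lambda(V)\rtimes\Gamma$, with $V$ in degree one. Fix $0\ne\omega\in\Lambda^2V$. Set $\operatorname{tr}(\omega\gamma)=\delta_{\gamma,1}$, and let $\operatorname{tr}$ vanish in degrees $0$ and $1$. This trace is nondegenerate and satisfies $\operatorname{tr}(bc)=(-1)^{|b||c|}\operatorname{tr}(cb)$. Sums over $b$ run over a homogeneous basis of $B$, whose dual basis is defined by $\operatorname{tr}(b^\vee b')=\delta_{b,b'}$.

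We use $R=Q\langle-1\rangle$ as a generator in place of $Q$. All signs then follow the Koszul rule for the degree. Juxtaposition denotes the tensor product and binds more tightly than composition $\circ$. An object also denotes its identity morphism.

The graded $\Bbbk$-linear monoidal category $\mathcal H'$ has as objects the words in $P$ (an upward strand) and $R$ (a downward strand). Its generating morphisms are the following.

| Generator | Picture | Degree |
|---|---|---|
| $b:P\to P$, for $b\in B$ | dot | $\deg b$ |
| $s:PP\to PP$ | crossing | $0$ |
| $\eta:\mathbf 1\to RP$ | counterclockwise cup | $0$ |
| $\varepsilon:RP\to\mathbf 1$ | counterclockwise cap | $-2$ |
| $\mathsf{cup}:\mathbf 1\to PR$ | clockwise cup | $2$ |
| $\mathsf{cap}:PR\to\mathbf 1$ | clockwise cap | $0$ |

Put $\eta_b=Rb\circ\eta$ and $\varepsilon_b=\varepsilon\circ Rb$. The sideways crossings are
$$\sigma=RP\,\mathsf{cap}\circ RsR\circ\eta PR:PR\to RP,\qquad \tau=\varepsilon PR\circ RsR\circ RP\,\mathsf{cup}:RP\to PR.$$
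The relations are:

- **(H1)** The dots give an algebra homomorphism $B\to\operatorname{End}(P)$. The crossing satisfies the braid relation, $s\circ s=1$, and $s\circ bP=Pb\circ s$.
- **(H2)** The pairs $(\eta,\mathsf{cap})$ and $(\mathsf{cup},\varepsilon)$ are adjunctions $P\dashv R$ and $R\dashv P$.
- **(H3)** The two adjunctions give the same mate $b^*:R\to R$ of $b$, and the same mate $s^*:RR\to RR$ of $s$.
- **(H4)** $\tau\circ\sigma=1$, $\quad\sigma\circ\tau+\sum_b\eta_b\circ\varepsilon_{b^\vee}=1$, $\quad\varepsilon\circ\eta_b=\operatorname{tr}(b)$, $\quad\varepsilon P\circ Rs\circ\eta P=0$.

Relations (H2) and (H3) are the usual algebraic form of isotopy invariance.

The category $\mathcal H$ is obtained by adjoining shifts, finite direct sums and images of idempotents. A morphism $X\langle d\rangle\to Y\langle d'\rangle$ is a morphism $X\to Y$ of degree $d'-d$. We write $K_0(\mathcal H)$ for the split Grothendieck ring, with $t[X]=[X\langle1\rangle]$.

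*Comparison with [CL].* We have relabelled dots by the anti-automorphism of $B$ that fixes $V$ and inverts $\Gamma$, so our $\omega$ is the negative of theirs. We keep their rule for multiplying upward dots. Isotopy then forces a Koszul sign in the rule for downward dots, which is not displayed in [CL]. Their 2-category has as 1-morphisms $m\to n$ the part of $\mathcal H$ with $\#P-\#R=n-m$. The isomorphism in Theorem A respects this grading, so it also gives the idempotented statement. Tensoring with $\Bbbk$ gives their coefficients.

By (H1), $\Bbbk G_n$ acts on $P^n$. For an idempotent $f\in\Bbbk G_n$ with mate $f^*$, put
$$P^f=(P^n,f),\qquad R^f=(R^n,f^*),\qquad Q^f=R^f\langle n\rangle.$$
Then $R^f$ is right adjoint to $P^f$. Choose idempotents $e_i$ with $\Bbbk\Gamma e_i\cong V_i$. The objects $P_i^{(n)}$ and $Q_i^{(n)}$ are $P^f$ and $Q^f$ for $f=e_i^{\otimes n}\frac1{n!}\sum_{w\in S_n}w$. Let $\Phi_n$ contain one primitive idempotent for each irreducible representation of $G_n$, and put $\Phi=\bigsqcup_{n\geq0}\Phi_n$.

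### Local identities

We need the following consequences of the relations.
$$\tau\circ\eta_b=0,\qquad\varepsilon_b\circ\sigma=0,\qquad\varepsilon_c\circ\eta_b=\operatorname{tr}(cb).\tag{2}$$
$$\tau\circ Rb=bR\circ\tau,\qquad\varepsilon_c\circ Rb=\varepsilon_{cb}.\tag{3}$$
$$\begin{gathered}P\tau\circ\tau P\circ Rs=sR\circ P\tau\circ\tau P,\\ \varepsilon_bP\circ Rs=P\varepsilon_b\circ\tau P,\qquad P\varepsilon_b\circ\tau P\circ Rs=\varepsilon_bP.\end{gathered}\tag{4}$$
$$\tau R\circ R\,\mathsf{cup}=Ps^*\circ\mathsf{cup}\,R,\qquad\varepsilon_bR\circ R\,\mathsf{cup}=b^*.\tag{5}$$
$$P\tau\circ\mathsf{cup}\,P=sR\circ P\,\mathsf{cup},\qquad P\varepsilon_b\circ\mathsf{cup}\,P=b.\tag{6}$$
$$R\,\mathsf{cap}=\mathsf{cap}\,R\circ Ps^*\circ\tau R+\sum_bb^*\circ\varepsilon_{b^\vee}R.\tag{7}$$
$$\mathsf{cap}\,P=P\,\mathsf{cap}\circ sR\circ P\tau+\sum_bb\circ P\varepsilon_{b^\vee}.\tag{8}$$

The identities (2) are the last two relations of (H4), after an isotopy and sliding dots. The identities (3) slide and multiply dots. In (4), the first identity is the braid relation with one strand bent, the second is an isotopy, and the third follows from the second and $s\circ s=1$. The identities (5) and (6) are isotopies. For (7) and (8), insert the second relation of (H4) at the subword $RP$ of the source, and straighten each term by an isotopy.

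By (H4) and (2), the maps $(\tau,\varepsilon_{b^\vee})$ and $(\sigma,\eta_b)$ are inverse isomorphisms
$$RP\cong PR\oplus\bigoplus_b\mathbf 1\langle-|b|\rangle.\tag{9}$$

## 3. Normal ordering

Call the words $P^aR^c$ *normal*. Call a morphism between normal words *elementary* if it is one of the following, tensored with identities:

- a dot $b$ or a crossing $s$ on the $P$'s;
- a dot $b^*$ or a crossing $s^*$ on the $R$'s;
- a $\mathsf{cup}$ or a $\mathsf{cap}$ placed between the $P$'s and the $R$'s.

Let $\mathcal N$ be the linear subcategory of $\mathcal H'$ on the normal words that these morphisms generate under composition.

**Proposition 1.** *Every morphism of $\mathcal H'$ between normal words lies in $\mathcal N$.*

*Proof.* A *step* is a morphism $X\tau Y$ or $X\varepsilon_bY$, where $X,Y$ are words and $b$ is homogeneous. A *reduction* of a word is a composite of steps, possibly empty, from it to a normal word.

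Two occurrences of $RP$ cannot overlap. In a reduction, a given occurrence therefore survives until a step is applied to it, and this must eventually happen. By the interchange law, that step can be moved to the beginning at the cost of a sign. Repeating this gives:

$(*)$ Every reduction of $XYZ$ has the form $\pm r'\circ XrZ$, where $r$ is a reduction of $Y$ and $r'$ is a reduction.

Call $f:X\to Y$ *good* if, for every reduction $r$ of $Y$, the composite $r\circ f$ is a linear combination of morphisms $\nu\circ r'$ with $\nu\in\mathcal N$ and $r'$ a reduction of $X$. A good morphism between normal words lies in $\mathcal N$. So it suffices to prove that every morphism is good. We use four observations.

**(a)** Steps and morphisms of $\mathcal N$ are good. So are composites and linear combinations of good morphisms.

**(b)** By $(*)$, a morphism $f$ with target $XYZ$ is good if $XrZ\circ f$ is good for every reduction $r$ of $Y$. We call this test *reducing $Y$*.

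**(c)** If $f$ is good, so is $Pf$. Indeed, the reductions of $PY$ are the morphisms $Pr$ with $r$ a reduction of $Y$, and $P\mathcal N\subset\mathcal N$.

**(d)** If $gN$ is good for all normal $N$, then $gY$ is good for all words $Y$. To see this, reduce $Y$ and use the interchange law. In particular, $bY$ and $sY$ are always good.

*Claim 1: if $f$ is good, so is $Rf$.*

Reduce the target of $f$. Since $Rr\circ Rf$ is a combination of morphisms $R\nu\circ Rr'$, we may assume that $f$ is elementary. Write $f=P^ah$, where $h$ is an elementary endomorphism of $R^c$, or is one of $bN$, $sN$, $\mathsf{cup}\,R^c$, $\mathsf{cap}\,R^c$ with $N$ normal.

Now reduce the prefix $RP^a$. Its reductions end at $P^{a-1}$ or at $P^aR$. By the interchange law we obtain, up to sign, a composite of steps followed by $P^{a-1}h$ or by $P^aRh$. The first of these is elementary. By (c), it remains to show that $Rh$ is good.

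- If $h$ is an elementary endomorphism of $R^c$, then $Rh$ is elementary.
- If $h=bN$ or $h=sN$, reduce the prefix $RP$ or $RPP$, respectively. All reductions of these two words appear in (3) and (4). Each result is a composite of steps, possibly followed by $bRN$ or $sRN$. It is good by (d).
- If $h=\mathsf{cup}\,R^c$, reduce the prefix $RP$. By (5), the results lie in $\mathcal N$.
- If $h=\mathsf{cap}\,R^c$, then (7) expresses $Rh$ in terms of steps and elementary morphisms.

*Claim 2: $gY$ is good for every generator $g$ and every word $Y$.*

For $b$ and $s$ this is (d), and $\varepsilon Y$ is a step. For $\eta Y$, reduce the prefix $RP$. By (2), the results are scalar multiples of the identity, or zero.

For $\mathsf{cup}$ and $\mathsf{cap}$, we may take $Y=P^aR^c$ by (d), and we induct on $a$. If $a=0$, then $gY$ is elementary. Otherwise write $Y=PY'$. Then $PgY'$ is good by induction and (c). For $\mathsf{cup}\,PY'$, reduce the subword $RP$ in positions two and three and use (6). For $\mathsf{cap}\,PY'$, use (8). In both cases the result is built from steps and the good morphisms $PgY'$, $sRY'$ and $bY'$.

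By Claim 2, Claim 1 and (c), every morphism $XgY$ with $g$ a generator is good. Every morphism is a linear combination of composites of these. ∎

**Corollary 2.** *Every object of $\mathcal H$ is a finite direct sum of shifts of objects $P^fQ^g$ with $f,g\in\Phi$.*

*Proof.* By repeated use of (9), every object is the image of an idempotent $e$ on a finite sum $X$ of objects $P^aR^c\langle c+l\rangle$. Call $l$ the *level* of such a summand.

Give a morphism $P^aR^c\to P^{a'}R^{c'}$ of degree $d$ the *weight* $d+c-c'$. A morphism in $\mathcal H$ from level $l$ to level $l'$ then has weight $l'-l$. Elementary dots have weight $|b|$, crossings have weight $0$, and cups and caps have weight $1$.

By Proposition 1, no nonzero morphism lowers the level. Moreover, a nonzero morphism of weight zero preserves $(a,c)$. The weight-zero endomorphisms of $P^aR^c$ form a quotient of the semisimple algebra $\Bbbk G_a\otimes(\Bbbk G_c)^{\mathrm{op}}$.

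Hence $\operatorname{End}(X)=D\oplus J$, where $D$ is a product of matrix algebras over such quotients, and $J$ is the nilpotent ideal of level-raising maps. Let $e_0$ be the component of $e$ in $D$. It is idempotent. The element $u=ee_0+(1-e)(1-e_0)$ lies in $1+J$ and satisfies $eu=ue_0$, so $e$ is conjugate to $e_0$. Finally, $e_0$ is a sum of orthogonal primitive idempotents of $D$, and each of these is equivalent to some $f\otimes g^*$ with $f,g\in\Phi$. ∎

## 4. Proof of Theorem B

All tensor products and Hom complexes follow the Koszul sign rule.

### The Koszul complex

Let $K=A\otimes\Lambda(V^\vee)$ be the Koszul resolution of $E$. Its differential is
$$d(a\otimes\xi)=\sum_l aw_l\otimes\iota_{v_l}\xi,$$
where $v_l,w_l$ are dual bases of $V,V^\vee$ and $\iota$ denotes contraction. The formulas
$$v(a\otimes\xi)=a\otimes\iota_v\xi,\qquad\gamma(a\otimes\xi)=a\gamma^{-1}\otimes\gamma\xi$$
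define a homomorphism of dg algebras $B\to\operatorname{End}_A(K)$. It is a quasi-isomorphism. Indeed, its composite with the quasi-isomorphism
$$\operatorname{End}_A(K)\to\operatorname{Hom}_A(K,E)=\operatorname{Hom}_\Bbbk(\Lambda V^\vee,\Bbbk\Gamma)$$
is bijective.

Choose $\xi_0\in\Lambda^2V^\vee$ with $\omega(1\otimes\xi_0)=1\otimes1$. Let $\lambda:A\to\Bbbk$ take the coefficient of $1$. The dual Koszul complex $K^\vee=\operatorname{Hom}_A(K,A)$ has cohomology only in degree two, where it is $A/V^\vee A$. So we have a quasi-isomorphism of right modules
$$\theta:K^\vee\to E^*\langle-2\rangle,\qquad\theta(\varphi)(x)=\lambda\big(\varphi(1\otimes\xi_0)x\big).$$
Define the chain map
$$\operatorname{Tr}:\operatorname{End}_A(K)=K^\vee\otimes_AK\longrightarrow(E^*\otimes_AE)\langle-2\rangle\longrightarrow\Bbbk\langle-2\rangle.$$
It evaluates an endomorphism on $1\otimes\xi_0$ and applies $\lambda$ to the component in $K^0=A$. Therefore $\operatorname{Tr}|_B=\operatorname{tr}$.

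### The functors and (H1)

View a complex $M$ of $A_n$-modules as a family of complexes $M(I)$ of $A^{\otimes I}$-modules, indexed by the $n$-element sets $I$ and functorial in bijections. Define
$$(PM)(I)=\bigoplus_{x\in I}K_x\otimes M(I\setminus x),\qquad(RM)(I)=\operatorname{Hom}_{A_*}\big(K_*,M(I\sqcup *)\big).$$
A subscript indicates which copy of $A$ acts. We set $RM=0$ for $n=0$.

Both functors are tensor products with bounded complexes of bimodules that are free on the right. So they compute their own derived functors. The natural chain maps below are maps of these bimodule complexes, as one sees by taking $M=A_n$. The quasi-isomorphisms $K\to E$ and $\theta$ identify $P$ with $\mathsf P$ and $R\langle1\rangle$ with $\mathsf Q$.

Let $b$ act on the factor $K$. On
$$(PPM)(I)=\bigoplus_{x\ne y}K_x\otimes K_y\otimes M(I\setminus\{x,y\}),$$
let $s$ send the summand $(x,y)$ to the summand $(y,x)$ by the symmetry of the tensor product. Then (H1) holds.

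### The adjunctions (H2)

Let $(\eta,\mathsf{cap})$ be the tensor–Hom adjunction. Thus $\eta(m)=\mathrm{id}_K\otimes m$, and $\mathsf{cap}$ is evaluation. Separating the summand $x=*$ from the others gives the Mackey decomposition
$$RPM=\big(\operatorname{End}_A(K)\otimes M\big)\oplus PRM.\tag{10}$$
Here $\eta_b(m)=b\otimes m$. By its definition, $\sigma$ sends $k_x\otimes\varphi$ to the map $k'\mapsto k_x\otimes\varphi(k')$. So $\sigma$ is the inclusion of the second summand. Consequently, **$\sigma$ and the $\eta_b$ together form a quasi-isomorphism.**

Define $\varepsilon$ to be $\operatorname{Tr}\otimes1$ on the first summand of (10), and zero on the second. We show that it is a counit.

The bimodule $T=A_{n+1}\otimes_{A_n\otimes A}(A_n\otimes E)$ defining $\mathsf P$ is free of finite rank as a right $A_n$-module. Hence its dual $T^\vee=\operatorname{Hom}_{A_n}(T,A_n)$ is its left adjoint, also at the level of derived bimodules. The counit is evaluation, and the unit is the action map $A_{n+1}\to\operatorname{End}_{A_n}(T)=T\otimes_{A_n}T^\vee$.

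Pair $E^*\otimes_AA_{n+1}$ with $T$ by acting on $T$, projecting to the summand $x=*$, and contracting $E^*$ with $E$. This pairing is perfect. Dual bases are given by dual bases of $E$ and $E^*$, together with representatives of $S_{n+1}/S_n$ and their inverses. Thus $T^\vee=E^*\otimes_AA_{n+1}$, which $\theta$ identifies with the bimodule of $R\langle2\rangle$. By the definition of $\operatorname{Tr}$, the counit becomes $\varepsilon$. Let $\mathsf{cup}$ be the corresponding unit. This proves (H2).

### The mates (H3)

Define $b^*$ and $s^*$ using the tensor–Hom adjunction. Then $b^*\varphi=(-1)^{|b||\varphi|}\varphi\circ b$. On
$$(RRM)(I)=\operatorname{Hom}_{A\otimes A}\big(K\otimes K,M(I\sqcup\{*,*'\})\big),$$
the map $s^*$ exchanges the two copies of $K$ and the two new labels. These are also the mates for the second adjunction precisely when
$$\varepsilon\circ b^*P=\varepsilon\circ Rb,\qquad\varepsilon^{(2)}\circ s^*PP=\varepsilon^{(2)}\circ RRs,$$
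where $\varepsilon^{(2)}=\varepsilon\circ R\varepsilon P$.

The first equality may be tested after composing with $\sigma$ and the $\eta_c$. Both sides kill $\sigma$. On $\eta_c$ they give $(-1)^{|b||c|}\operatorname{tr}(cb)$ and $\operatorname{tr}(bc)$, which are equal.

For the second, $(RRPPM)(I)$ is a direct sum over pairs $x\neq y$ in $I\sqcup\{*,*'\}$. The map $\varepsilon^{(2)}$ projects to one of the two summands with $\{x,y\}=\{*,*'\}$. That summand is $\operatorname{End}_A(K)^{\otimes2}\otimes M(I)$, and $\varepsilon^{(2)}$ applies $\operatorname{Tr}\otimes\operatorname{Tr}$ to it. The involution $s^*\otimes s$ preserves this summand and permutes the others. On this summand it exchanges the two factors $\operatorname{End}_A(K)$. Since $\operatorname{Tr}$ has even degree, $\varepsilon^{(2)}\circ(s^*\otimes s)=\varepsilon^{(2)}$, as required.

### The relations (H4)

By adjunction, $\tau$ is the unique morphism satisfying $P\varepsilon\circ\tau P=\varepsilon P\circ Rs$. The projection onto the second summand of (10) satisfies this equation: both sides then select the summands $(x,*)$ of $RPPM$ and apply $\operatorname{Tr}$. So $\tau$ is that projection.

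It follows that $\tau\circ\sigma=1$ and $\tau\circ\eta_b=0$. Hence
$$\varepsilon P\circ Rs\circ\eta P=P\varepsilon\circ\tau P\circ\eta P=0.$$
From (10) we also have $\varepsilon_b\circ\sigma=0$ and $\varepsilon_c\circ\eta_b=\operatorname{tr}(cb)$. The remaining relation $\sigma\circ\tau+\sum_b\eta_b\circ\varepsilon_{b^\vee}=1$ therefore holds after composing with $\sigma$ and with each $\eta_c$. So it holds in the derived category.

### Conclusion

Idempotents split in derived categories of modules [BN, Proposition 3.2], so the action extends from $\mathcal H'$ to $\mathcal H$. Both functors preserve boundedness and finite-dimensionality of cohomology. They also preserve finite generation. For $R$, this is because its cohomology is finitely generated over $\operatorname{Sym}(V^\vee)^{\otimes n}$ and is killed by the last copy of $V^\vee$. These properties pass to direct summands. Since the action is given by bimodules, we may also forget the grading. ∎

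This is the action of [CL, §4.3]. With the relabelling of §2, our $b$, $s$ and $\varepsilon$ are their $X$, $T$ and $\mathrm{adj}:\mathsf{QP}\to\mathrm{id}\langle-1\rangle$. These determine all the other maps. Indeed, $\varepsilon$ determines $\mathsf{cup}$ and hence $\tau$, inverting (9) determines $\eta$, and $\eta$ determines $\mathsf{cap}$.

## 5. Proof of Theorem A

Let $F$ be the direct sum over $n$ of the Grothendieck groups of finite-dimensional graded $A_n$-modules, with $t$ acting by $\langle1\rangle$. Theorem B gives a ring homomorphism
$$\chi:K_0(\mathcal H)\to\operatorname{End}_{\mathbb Z[t^{\pm1}]}(F).$$
The simple graded $A_n$-modules are the irreducible $G_n$-modules placed in a single degree. So the irreducible $G_n$-modules, for all $n$, form a $\mathbb Z[t^{\pm1}]$-basis of $F$.

Applying $P^n$ to the $A_0$-module $\Bbbk$ gives the regular module $\Bbbk G_n$. Through dots and crossings, $w\in G_n$ acts on it by right multiplication by $w^{-1}$. Hence the modules $U_f=P^f(\Bbbk)$, for $f\in\Phi$, are exactly this basis.

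### Linear independence

Let $g,g'\in\Phi_n$. The complex $R^nU_{g'}=\operatorname{Hom}_{A^{\otimes n}}(K^{\otimes n},U_{g'})$ has zero differential, and is a sum of copies of $\Bbbk\langle-d\rangle$ with $d\ge0$. The same holds for its summand $R^gU_{g'}$. By adjunction, the multiplicity of $\Bbbk$ in that summand is $\dim\operatorname{Hom}(U_g,U_{g'})=\delta_{g,g'}$. Thus
$$m_{g,g'}:=[R^gU_{g'}]\in\delta_{g,g'}+t^{-1}\mathbb Z[t^{-1}],$$
and the matrix $(m_{g,g'})$ has nonzero determinant.

Suppose that $\sum_{f,g}x_{f,g}\,\chi[P^fR^g]=0$, with coefficients in $\mathbb Z[t^{\pm1}]$ that are not all zero. Take the least $n$ such that $x_{f,g}\ne0$ for some $f$ and some $g\in\Phi_n$. Apply the relation to $U_{g'}$ with $g'\in\Phi_n$. Terms with more than $n$ factors $R$ vanish, so
$$\sum_f\Big(\sum_{g\in\Phi_n}x_{f,g}\,m_{g,g'}\Big)[U_f]=0\qquad\text{for all }g'\in\Phi_n.$$
This forces $x_{f,g}=0$ for all $f$ and all $g\in\Phi_n$, a contradiction.

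Together with Corollary 2, this shows that **the classes $[P^fQ^g]$, for $f,g\in\Phi$, form a basis of $K_0(\mathcal H)$, and that $\chi$ is injective.**

### The relations

The assignments $[\Bbbk G_nf]\mapsto[P^f]$ and $[\Bbbk G_nf]\mapsto[Q^f]$ define ring homomorphisms $\mathcal R\to K_0(\mathcal H)$. This is because induction corresponds to the tensor product of idempotents and $\mathcal R$ is commutative. In particular, the $[P_i^{(n)}]$ commute with each other, and so do the $[Q_i^{(n)}]$.

Since $\chi$ is injective, we may check (1) on $F$. Write $R_i^{(n)}=Q_i^{(n)}\langle-n\rangle$, and let $N$ be a set of $n$ new labels. Applying the idempotents to the formulas of §4 gives
$$(P_j^{(m)}M)(I)=\bigoplus_{J\subset I,\ |J|=m}(e_jK)^{\otimes J}\otimes M(I\setminus J),$$
$$(R_i^{(n)}M)(I)=\operatorname{Hom}_{A^{\otimes N}}\big((e_iK)^{\otimes N},M(I\sqcup N)\big)^{S_N}.$$
In the composite, sort the subsets $J\subset I\sqcup N$ by $r=|J\cap N|$. The group $S_N$ permutes the $r$-element subsets of $N$ transitively, with stabilizer $S_r\times S_{n-r}$. Taking invariants therefore gives
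$$R_i^{(n)}P_j^{(m)}M\cong\bigoplus_r\operatorname{Sym}^r\!\big(\operatorname{Hom}_A(e_iK,e_jK)\big)\otimes P_j^{(m-r)}R_i^{(n-r)}M,\tag{11}$$
where $\operatorname{Sym}$ is the graded symmetric power.

The complex $\operatorname{Hom}_A(e_iK,e_jK)$ is quasi-isomorphic to $e_jBe_i$, which has dimensions $\delta_{ij},a_{ij},\delta_{ij}$ in degrees $0,1,2$. Its graded symmetric algebra is polynomial on the even part and exterior on the odd part. Hence
$$\sum_r\big[\operatorname{Sym}^r(e_jBe_i)\langle r\rangle\big]z^r=\frac{(1+z)^{a_{ij}}}{\big((1-tz)(1-t^{-1}z)\big)^{\delta_{ij}}}.$$
Shifting (11) by $\langle n\rangle$ now gives (1). So the homomorphism $\mathfrak h\to K_0(\mathcal H)$ is well defined.

### Bijectivity

By (1), $\mathfrak h$ is spanned by the products of a monomial in the $p$'s with a monomial in the $q$'s. By the Fact, the monomials in the $[V_i^{\otimes n}]$ form a $\mathbb Z$-basis of $\mathcal R$, as do the classes of the irreducible modules. The images of our spanning elements are therefore obtained from the basis $[P^f][Q^g]$ by an invertible change of basis. A linear map that takes a spanning family to a basis is an isomorphism. ∎

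**Corollary 3.** *The objects $P^fQ^g\langle d\rangle$, for $f,g\in\Phi$ and $d\in\mathbb Z$, are indecomposable and pairwise non-isomorphic. Every object of $\mathcal H$ is a direct sum of them with unique multiplicities. The defining relations of $\mathfrak h$ lift to isomorphisms in $\mathcal H$.*

*Proof.* By Corollary 2, every object is such a sum. The classes of these objects form a $\mathbb Z$-basis of $K_0(\mathcal H)$, so the class of an object determines its multiplicities. This gives the first two assertions. It also shows that objects with equal classes are isomorphic, which gives the third. ∎

Thus the categorical commutation relations [CL, Proposition 2] and the classification of indecomposable objects follow as well.
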